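\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sq}{\square}

\begin{document}
\title[Log-concavity for lattice paths and tilings]{Log-Concavity for
  Non-Intersecting Lattice Paths and Domino Tilings of Arbitrary Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Guo, Rubey and Zeng showed that the $q$-Faulhaber coefficients count
  non-intersecting lattice paths with weights on vertical lines, and observed
  that they seem to be log-concave. We prove that all such enumerators are
  denormalized Lorentzian, for arbitrary starting points, end points and
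  obstacles, once the number of paths passing below each of these points is
  fixed. Analogous results hold for lozenge and domino tilings of every simply
  connected region. In particular, the domino tilings of such a region, counted
  by their number of horizontal dominoes, form a log-concave sequence.
\end{abstract}
\maketitle

\section{Introduction}
In 1961, Pieter Kasteleyn~\cite{Kasteleyn} determined the number $A_k(R)$ of
domino tilings of a rectangle $R$ with exactly $k$ horizontal dominoes. Only one
parity of $k$ occurs. His product formula shows that the nonzero $A_k(R)$ are the
coefficients of a polynomial with real zeros, so that
\begin{equation}\label{eq:lc}
  A_k(R)^2\geq A_{k-2}(R)\,A_{k+2}(R).
\end{equation}
The same is true for the Aztec diamond, where Elkies, Kuperberg, Larsen and
Propp~\cite{EKLP} found binomial coefficients. For a general region there is no
product formula, and the zeros need not be real.

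In 1989, Ira Gessel and Xavier Viennot~\cite{GV} interpreted many determinants,
among them Faulhaber's coefficients, as numbers of non-intersecting lattice
paths. Victor Guo, Martin Rubey and Jiang Zeng~\cite{GRZ} obtained the
$q$-Faulhaber coefficients $P_{m,k}(q)$ by giving weight $q$ to the steps on
every second vertical line. They noticed that these polynomials appear to be
log-concave, and left this as an open problem.

We shall see that both observations are instances of one general fact, which is
best stated in many variables. A homogeneous polynomial
$\sum c_\alpha x^\alpha$ is \emph{denormalized Lorentzian} if
$\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian in the sense of Br\"and\'en and
Huh~\cite{BH}. By \cite[Theorem~2.25]{BH}, this means that the $c_\alpha$ are
nonnegative, that the support is M-convex (it is the set of bases of an integral
polymatroid), and that each matrix $(c_{\beta+e_i+e_j})_{i,j}$ has at most one
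positive eigenvalue. In particular,
$c_\alpha^2\geq c_{\alpha+e_i-e_j}c_{\alpha-e_i+e_j}$.

Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite{HMMS} proved that Schur
polynomials have this property. Recently, this was extended to skew Schur
polynomials by Nguyen-Dang~\cite{ND} and Zhang~\cite{Zhang}, and to Schubert and
key polynomials by Nguyen-Dang and Wang~\cite{NDW}. The path enumerators
classically found among these polynomials count paths that start on one vertical
line and meet no obstacle. We know of no earlier result for general
configurations of paths, or for tilings of general regions.

A \emph{path} has steps $(1,0)$ and $(0,1)$ in $\ZZ^2$. Let ${\bf u}$ and
${\bf v}$ be finite sets of points. A \emph{family} ${\bf L}$ from ${\bf u}$ to
${\bf v}$ is a set of vertex-disjoint paths whose starting points form ${\bf u}$
and whose end points form ${\bf v}$. Paths of length zero are allowed, so a point
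of ${\bf u}\cap{\bf v}$ is an \emph{obstacle} for the other paths. The
\emph{type} of ${\bf L}$ assigns to each $z\in{\bf u}\cup{\bf v}$ the number of
paths that meet the vertical line through $z$ and do so entirely below $z$. As in
\cite{GRZ}, let $\sigma_j({\bf L})$ be the number of vertical steps on the line
$x=j$.

\begin{thm}\label{thm:paths}
  For any ${\bf u}$ and ${\bf v}$, the polynomial
  $$
  \sum_{\bf L}\prod_j x_j^{\sigma_j({\bf L})},
  $$
  summed over all families from ${\bf u}$ to ${\bf v}$ of a given type, is
  denormalized Lorentzian.
\end{thm}

In the usual setting of Gessel and Viennot there is only one type, and the same
holds for lozenge tilings of a simply connected region; see
Corollaries~\ref{cor:det} and~\ref{cor:lozenge}.

For dominoes, a \emph{region} $R$ is a finite set of cells of the square grid,
indexed by $\ZZ^2$. It is \emph{simply connected} if the union of its cells is a
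disk. Let $D_j$ be the diagonal of cells whose coordinates have sum $j$. A domino
has \emph{level} $j$ if it covers a cell of $D_j$ and a cell of $D_{j+1}$. For a
tiling $T$, put
$$
n_j(T)=\begin{cases}
  \text{number of horizontal dominoes of level $j$},&\text{if $j$ is even},\\
  \text{number of vertical dominoes of level $j$},&\text{if $j$ is odd}.
\end{cases}
$$
A \emph{run} is a maximal set of consecutive cells of $R$ on a diagonal $D_j$.
The \emph{flux} of $T$ assigns to each run the number of its cells that $T$ pairs
with cells of $D_{j+1}$.

\begin{thm}\label{thm:domino}
  For any region $R$, the polynomial
  $$
  \sum_{T}\prod_j x_j^{n_j(T)},
  $$
  summed over all domino tilings of $R$ with a given flux, is denormalized
  Lorentzian. If $R$ is simply connected, all tilings have the same flux.
\end{thm}

\begin{cor}\label{cor:horizontal}
  Inequality \eqref{eq:lc} holds for every simply connected region $R$ and every
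  $k$. Moreover, the values of $k$ with $A_k(R)>0$ form an arithmetic progression
  with difference $2$.
\end{cor}

Table~\ref{t:a} lists $A_k$ for the $4\times4$ square and for the regions
$$
R_1=\begin{smallmatrix}
 &\sq&\sq& & & \\
 \sq&\sq&\sq&\sq&\sq& \\
 \sq&\sq&\sq&\sq&\sq&\sq\\
 &\sq&\sq&\sq&\sq&\sq\\
 & & &\sq&\sq&
\end{smallmatrix}
\qquad\text{and}\qquad
R_2=\begin{smallmatrix}
 &\sq&\sq&\sq&\sq\\
 \sq&\sq& & &\sq\\
 \sq& & & &\sq\\
 \sq& & &\sq&\sq\\
 \sq&\sq&\sq&\sq&
\end{smallmatrix}.
$$

\begin{table}[h]
\caption{Values of $A_k(R)$ for three small regions.\label{t:a}}
{\footnotesize
\begin{center}
\begin{tabular}{|l|r|r|r|r|r|}
\hline
$R\setminus k$     & 0 & 2 & 4  & 6  & 8\\\hline
$4\times 4$ square & 1 & 9 & 16 & 9  & 1\\\hline
$R_1$              & 1 & 6 & 15 & 16 & 6\\\hline
$R_2$              & 0 & 1 & 0  & 1  & 0\\\hline
\end{tabular}
\end{center}
}
\end{table}

The row of $R_1$ gives the polynomial $(1+y)^2(1+4y+6y^2)$, so real zeros cannot
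explain Corollary~\ref{cor:horizontal}. The row of $R_2$ shows that the flux has
to be fixed when there is a hole. (The distribution of the flux itself, on an
annulus, is log-concave by a theorem of Saldanha and Tomei~\cite{ST}.) The type
has to be fixed as well: one path from $(0,0)$ to $(2,2)$ with an obstacle at
$(1,1)$ has enumerator $x_0^2+x_2^2$.

Our proof sweeps across the region with transfer matrices, as is customary for
tilings \cite{OR,BCC}, and regards each intermediate vector as a homology class
of a product of Grassmannians. We show that this class is always a multiple of
the class of an irreducible variety. The step that moves the paths along a line
is the Pieri construction of \cite{HMMS,ND}. What makes arbitrary regions
accessible is that cutting a line into pieces, and joining pieces, also preserve
irreducibility in this sense.

\section{Classes of subvarieties}
All varieties are complex, and homology has rational coefficients. For a morphism
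$f$ of smooth projective varieties, $f^*$ denotes the pullback in homology
defined by Poincar\'e duality. Following \cite{HHMWW}, we call a homology class
of $Y$ \emph{realizable} if it equals $c\,\phi_*[X]$, where $c\geq0$ is rational,
$X$ is a connected smooth projective variety and $\phi\colon X\to Y$ is a
morphism.

Our first lemma is a consequence of a lemma of Grund, Huh, Micha{\l}ek, S\"uss
and Wang \cite[Section~2]{GHMSW}. Over $\CC$ it has a short proof, which we
include.

\begin{lem}\label{lem:pull}
  Let $f\colon Z\to Y$ be a morphism of connected smooth projective varieties.
  Then $f_*$ preserves realizable classes. If $Y$ is a product of Grassmannians,
  so does $f^*$.
\end{lem}
\begin{proof}
  The first claim is clear. For the second, take $\phi\colon X\to Y$ as above. A
  product $G$ of general linear groups acts transitively on $Y$, with connected
  stabilizers. Put
  $$
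  \Omega=\{(\gamma,p,z)\in G\times X\times Z:\ \gamma\phi(p)=f(z)\}.
  $$
  This is a fibre bundle over $X\times Z$ whose fibre is a stabilizer. Hence
  $\Omega$ is smooth and irreducible.

  The projection $\Omega\to G$ is proper. By generic smoothness and Kleiman's
  theorem~\cite{Kleiman}, there is a dense Zariski open set $G_0\subseteq G$ over
  which it is a submersion, and such that $\gamma\phi$ is transverse to $f$ for
  $\gamma\in G_0$. Fix $\gamma\in G_0$. The fibre $\Omega_\gamma$ is smooth and
  projective, and the image of its fundamental class in $Z$ is
  $f^*(\gamma\phi)_*[X]=f^*\phi_*[X]$. If $\Omega_\gamma$ is empty, this class is
  zero.

  Otherwise, the preimage $\Omega_0$ of $G_0$ is a nonempty Zariski open subset
  of $\Omega$, so it is path connected. By Ehresmann's theorem, $\Omega_0\to G_0$
  is a locally trivial fibration. A path in $\Omega_0$ between two components of
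  $\Omega_\gamma$ projects to a loop in $G_0$. Transport along this loop carries
  one component to the other and preserves the complex orientation. Thus all
  components have the same class in $Z$, and $f^*\phi_*[X]$ is a multiple of the
  class of one of them.
\end{proof}

We write $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ for the class
$[\PP^{\alpha_1}]\times\cdots\times[\PP^{\alpha_r}]$ in a product of projective
spaces.

\begin{lem}\label{lem:volume}
  If $\sum c_\alpha x^\alpha$ is a realizable class in a product of projective
  spaces, then it is a denormalized Lorentzian polynomial.
\end{lem}
\begin{proof}
  Write the class as $c\,\phi_*[X]$ with $\dim X=d$. Let $\xi_j$ be the pullback
  to $X$ of the hyperplane class of the $j$-th factor. Then $c_\alpha=0$ unless
  $|\alpha|=d$, in which case $c_\alpha=c\int_X\xi^\alpha$. Therefore
  $$
  \sum c_\alpha\frac{x^\alpha}{\alpha!}
  =\frac{c}{d!}\int_X(x_1\xi_1+\cdots+x_r\xi_r)^d .
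  $$
  The $\xi_j$ are nef, and the volume polynomial of nef divisors on an
  irreducible projective variety is Lorentzian \cite[Theorem~4.6]{BH}.
\end{proof}

We now fix notation for the Grassmannian $\Gr(k,n)$ of $k$-dimensional subspaces
of $\CC^n$; see \cite[Section~9.4]{Fulton} for the facts quoted. Let
$F_1\subset\cdots\subset F_n$ be the standard flag. A word $w=w_1\cdots w_n$ with
$k$ ones and $n-k$ zeros determines the Schubert cell
$$
C_w=\{W:\ \dim(W\cap F_p)=w_1+\cdots+w_p\text{ for all }p\}.
$$
The classes $[w]$ of the closures form a basis of the homology. Let
$\overline{w}$ be the reverse of $w$, and let $w^\dagger$ be $\overline{w}$ with
zeros and ones interchanged. Then:
\begin{itemize}
\item The intersection number $\langle[w],[w']\rangle$ is $1$ if
  $w'=\overline{w}$, and $0$ otherwise.
\item Passing to annihilators gives an isomorphism $\Gr(k,n)\cong\Gr(n-k,n)$ that
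  sends $[w]$ to $[w^\dagger]$.
\item If $w$ is constant, that is, $k=0$ or $k=n$, the Grassmannian is a point.
\end{itemize}

Let $p_1<\cdots<p_k$ be the positions of the ones in $w$, and put $p_0=0$. Define
$$
\mathsf{H}(x)[w]=\sum_{p_{i-1}<p_i'\leq p_i}x^{\sum(p_i-p_i')}[w'],
\qquad
\mathsf{E}(x)[w]=\sum_{p_i-1\leq p_i'\leq p_i}x^{\sum(p_i-p_i')}[w'].
$$
Both sums run over the words $w'$ of length $n$ with $k$ ones whose positions
$p_1'<\cdots<p_k'$ satisfy the stated conditions for all $i$. The condition for
$\mathsf{H}$ says that each zero moves at most one place to the right. Hence
$\mathsf{E}(x)$ is the conjugate of $\mathsf{H}(x)$ by $w\mapsto w^\dagger$. If
$\mathcal{Q}$ is the universal quotient bundle, Pieri's formula reads
\begin{equation}\label{eq:pieri}
  \mathsf{H}(x)[w]=\sum_{a=0}^{n-k}\bigl(c_a(\mathcal{Q})\cap[w]\bigr)\,x^a .
\end{equation}
We regard this as a class in $\Gr(k,n)\times\PP^{n-k}$.

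\begin{lem}\label{lem:pieri}
  Let $Z=\{(W,\ell)\in\Gr(k,n)\times\PP^n:\ \ell\subseteq W\oplus\CC\}$. Let
  $\pi$ be its projection to $\Gr(k,n)$ and $\iota$ its inclusion, and let
  $\kappa\colon\Gr(k,n)\times\PP^{n-k}\to\Gr(k,n)\times\PP^n$ be induced by a
  linear embedding. Then $\mathsf{H}(x)=\kappa^*\iota_*\pi^*$.
\end{lem}
\begin{proof}
  The variety $Z$ is a $\PP^k$-bundle over $\Gr(k,n)$. It is the zero scheme of
  the natural map $\mathcal{O}(-1)\to\mathcal{Q}$ and has the expected
  codimension $n-k$. Its cohomology class is therefore
  $\sum_a c_a(\mathcal{Q})\xi^{n-k-a}$, where $\xi$ is the hyperplane class of
  $\PP^n$. By the projection formula,
  $$
  \iota_*\pi^*[w]=\sum_a\bigl(c_a(\mathcal{Q})\cap[w]\bigr)\times[\PP^{k+a}].
  $$
  The map $\kappa^*$ replaces $[\PP^{k+a}]$ by $[\PP^a]$, which gives
  \eqref{eq:pieri}.
\end{proof}

The next lemma lets us pass between one Grassmannian and two. Fix $p\leq n$, let
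$\rho\colon\CC^n\to\CC^n/F_p$ be the quotient map, and put
$$
Z=\{(W_1,W_2,W):\ W_1\subseteq W\subseteq\rho^{-1}(W_2)\},
$$
where $W_1\subseteq F_p$, $W_2\subseteq\CC^n/F_p$ and $W\subseteq\CC^n$ have
dimensions $i$, $l$ and $i+l$. Consider the two projections
$$
f\colon Z\to\Gr(i,p)\times\Gr(l,n-p),\qquad g\colon Z\to\Gr(i+l,n).
$$
The map $f$ is a Grassmann bundle, so $Z$ is smooth, projective and connected.

\begin{lem}\label{lem:cut}
  With juxtaposition denoting concatenation of words, we have
  \begin{align}
    g_*f^*\bigl([w']\times[w'']\bigr)&=[w'w''],\label{eq:join}\\
    f_*g^*[w]&=\begin{cases}
      [w'']\times[w'],&\text{if $w=w'w''$, and $w''$ has length $p$ and $i$ ones},\\
      0,&\text{if $w$ has no such factorization}.
    \end{cases}\label{eq:cut}
  \end{align}
\end{lem}
\begin{proof}
  The left-hand side of \eqref{eq:join} is the pushforward of the class of the
  irreducible variety $f^{-1}(\overline{C_{w'}}\times\overline{C_{w''}})$. This
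  variety has a dense open subset $U$ defined by $W_1\in C_{w'}$,
  $W_2\in C_{w''}$ and $W\cap F_p=W_1$. On $U$ we have $\rho(W)=W_2$, by
  comparing dimensions. Moreover,
  $$
  \dim(W\cap F_r)=\begin{cases}
    \dim(W_1\cap F_r),&r\leq p,\\
    i+\dim\bigl(W_2\cap(F_r/F_p)\bigr),&r\geq p.
  \end{cases}
  $$
  So $g$ maps $U$ isomorphically onto $C_{w'w''}$, with inverse
  $W\mapsto(W\cap F_p,\rho(W),W)$. This proves \eqref{eq:join}.

  The operators $f_*g^*$ and $g_*f^*$ are adjoint for the intersection pairings.
  Hence the coefficient of $[w'']\times[w']$ in $f_*g^*[w]$ is
  $$
  \bigl\langle f_*g^*[w],\,[\overline{w''}]\times[\overline{w'}]\bigr\rangle
  =\bigl\langle[w],\,[\overline{w''}\;\overline{w'}]\bigr\rangle .
  $$
  This is $1$ if $w=w'w''$ and $0$ otherwise, which proves \eqref{eq:cut}.
\end{proof}

We can now put these lemmas into a form that mentions only words. A \emph{state}
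is a linear combination of tuples of words, with polynomial coefficients, in
which each entry of the tuple has a fixed length and a fixed number of ones.

\begin{thm}\label{thm:words}
  Start with a single constant word, and apply finitely many of the following
  linear operations, each to specified entries of the tuple:
  \begin{itemize}
  \item[(i)] apply $\mathsf{H}(x)$ or $\mathsf{E}(x)$, where $x$ is a new
    variable;
  \item[(ii)] replace $w$ by $w^\dagger$;
  \item[(iii)] join two words $w'$, $w''$ into $w'w''$;
  \item[(iv)] cut a word into consecutive pieces with prescribed lengths and
    prescribed numbers of ones, discarding the terms in which these numbers are
    different;
  \item[(v)] permute the entries, or insert or delete an entry that is a constant
    word.
  \end{itemize}
  If the final state is a polynomial times a constant word, then this polynomial
  is denormalized Lorentzian.
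\end{thm}
\begin{proof}
  A state is a homology class of a product of Grassmannians, with one factor for
  each entry and one projective space for each variable. The initial state is the
  class of a point, so it is realizable.

  Operations (ii) and (v) are induced by isomorphisms. By Lemmas~\ref{lem:pieri}
  and~\ref{lem:cut}, operations (i), (iii) and (iv) are compositions of
  pushforwards and of pullbacks along morphisms to products of Grassmannians.
  This remains true when every variety involved is multiplied by the factors that
  the operation leaves alone. By Lemma~\ref{lem:pull}, all states are realizable.
  The final state is a class in a product of projective spaces, and
  Lemma~\ref{lem:volume} applies.
\end{proof}

To return to one variable we use a result of Br\"and\'en, Leake and Pak. We call
a polynomial in $q$ \emph{log-concave} if its coefficients form a log-concave
sequence without internal zeros.

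\begin{lem}\label{lem:special}
  Let $F$ be denormalized Lorentzian, let $J$ be a set of indices, and let
  $c_j>0$. Substituting $x_j=c_jq$ for $j\in J$ and $x_j=c_j$ for $j\notin J$
  turns $F$ into a log-concave polynomial. The same holds if $F$ is first
  replaced by the coefficient of a monomial in some of its variables.
\end{lem}
\begin{proof}
  By \cite[Lemmas~4.7 and~4.8]{BLP}, denormalized Lorentzian polynomials are
  closed under extracting the coefficient of a power of a variable, and under
  replacing two variables by positive multiples of a single one. This reduces the
  claim to two variables, where it is \cite[Proposition~4.2]{BLP}.
\end{proof}

\section{Combinatorial interpretations}
It remains to describe paths and tilings by the operations of
Theorem~\ref{thm:words}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
  Choose $M$ such that ${\bf u}\cup{\bf v}$ lies in the open square $(-M,M)^2$.
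  Then all paths lie in this square. We record a set of its points on the line
  $x=j$ by a word of length $2M+1$, reading the heights from $M$ down to $-M$.

  A family meets the line $x=j$ in disjoint vertical segments, one for each path
  that meets the line. Let $s_j$ be the word of their lowest points and $t_j$ the
  word of their highest points. These words obey the following rules.
  \begin{itemize}
  \item The words $s_{-M}$ and $s_M$ consist of zeros.
  \item The word $t_j$ occurs in $\mathsf{H}(x_j)[s_j]$. Indeed, the condition
    $p_{i-1}<p_i'\leq p_i$ says that each segment ends strictly below the lowest
    point of the segment above it. The coefficient of $t_j$ is $x_j^{\sigma_j}$.
  \item The word $t_j$ has ones at the points of ${\bf v}$ on the line $x=j$.
    Changing them to zeros gives the heights of the horizontal steps to the line
    $x=j+1$. The new word has zeros at the points of ${\bf u}$ on that line, and
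    changing them to ones gives $s_{j+1}$.
  \end{itemize}
  Conversely, every sequence of words obeying these rules comes from exactly one
  family, obtained by drawing the segments and the horizontal steps.

  Let $\tau$ be the type, and let $z$ lie on the line $x=j$. If $z\in{\bf u}$,
  then $\tau(z)$ is the number of ones to the right of the position of $z$ in
  $s_j$. If $z\in{\bf v}$, it is the corresponding number in $t_j$. Carry out the
  changes in the third rule one letter at a time, treating the points of
  ${\bf v}$ from top to bottom and then those of ${\bf u}$ from bottom to top.
  With this order, the family has type $\tau$ if and only if there are exactly
  $\tau(z)$ ones to the right of $z$ whenever the letter at $z$ is changed.

  Such a change is a composition of operations in Theorem~\ref{thm:words}. We cut
  the word as $w'\varepsilon w''$, where $\varepsilon$ is the letter at $z$,
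  prescribing the value of $\varepsilon$ and that $w''$ has $\tau(z)$ ones. We
  then delete the constant word $\varepsilon$, insert the constant word
  $1-\varepsilon$, and join the three pieces.

  Start with $s_{-M}$, and for $j=-M,\ldots,M-1$ apply $\mathsf{H}(x_j)$ followed
  by these changes. The final state is $\sum_{\bf L}\prod_jx_j^{\sigma_j({\bf L})}$
  times the zero word, where the sum is over the families of type $\tau$.
  Theorem~\ref{thm:words} completes the proof.
\end{proof}

\begin{rmk}
  If obstacles divide a vertical line into several parts, each part may be given
  its own variable. It suffices to cut $s_j$ at the obstacles, apply $\mathsf{H}$
  to each part separately, and join the results.
\end{rmk}

Let $N(u\to v)$ be the sum of $\prod_jx_j^{\sigma_j}$ over all paths from $u$ to
$v$. Say that a sequence of distinct points \emph{runs southeast} if its first
coordinates weakly increase and its second coordinates weakly decrease.

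\begin{cor}\label{cor:det}
  If $u_1,\ldots,u_k$ and $v_1,\ldots,v_k$ both run southeast, then
  $$
  \det_{1\leq i,j\leq k}\bigl(N(u_j\to v_i)\bigr)
  $$
  is denormalized Lorentzian. In particular, this holds for the generating
  polynomial of the semistandard tableaux of a skew shape $\lambda/\mu$ whose
  entries in row $i$ lie between $a_i$ and $b_i$, for any weakly increasing
  sequences with $a_i\leq b_i$.
\end{cor}
\begin{proof}
  For $i<i'$ and $l<l'$, every path from $u_i$ to $v_{l'}$ meets every path from
  $u_{i'}$ to $v_l$. By the Lindstr\"om--Gessel--Viennot theorem~\cite{GV}, the
  determinant is therefore the enumerator of all families from ${\bf u}$ to
  ${\bf v}$. We show that they all have the same type.

  A path that passes below $u_i$ starts strictly lower than $u_i$ and weakly to
  its left. Since ${\bf u}$ runs southeast, it starts on the vertical line through
  $u_i$. So the type at $u_i$ is the number of points of ${\bf u}$ vertically
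  below $u_i$. In the same way, the paths that pass above $v_i$ are those that end
  vertically above it. The total number of paths meeting a vertical line depends
  only on ${\bf u}$ and ${\bf v}$, so the type at $v_i$ is determined too.

  The tableaux correspond to $u_i=(a_i,\mu_i-i)$ and $v_i=(b_i,\lambda_i-i)$; see
  \cite{GV,Wachs}.
\end{proof}

By \cite[Theorem~3.2]{GRZ}, the $q$-Faulhaber coefficient $P_{m,k}(q)$ is such a
determinant, with $u_i=(2i,-2i)$, $v_i=(2i+3,m-k-i-1)$ for $0\leq i<k$, and with
$x_j=q$ for even $j$ and $x_j=1$ for odd $j$. So Lemma~\ref{lem:special} gives
its log-concavity, and shows that the set of lines carrying the weight $q$ plays
no role.

For the tilings we need Thurston's theorem \cite{Thurston} (see also
\cite{STsurvey}): any two domino tilings, or any two lozenge tilings, of a simply
connected region are related by \emph{flips}. A flip retiles a $2\times2$ square,
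or a hexagon made of six triangles, in the other possible way.

Divide the triangular lattice into strips by one of its three families of lines.
A lozenge contained in a strip has one of two orientations. Choose one of them,
and let $\ell_j(T)$ be the number of such lozenges of a tiling $T$ in the $j$-th
strip.

\begin{cor}\label{cor:lozenge}
  For every simply connected region $R$ of the triangular lattice, the sum of
  $\prod_jx_j^{\ell_j(T)}$ over all lozenge tilings $T$ of $R$ is denormalized
  Lorentzian.
\end{cor}
\begin{proof}
  Label the triangles by $z^-$ and $z^+$, with $z\in\ZZ^2$, so that the
  neighbours of $z^+$ are $z^-$, $(z+(1,0))^-$ and $(z+(0,1))^-$. We can arrange
  that the $j$-th strip consists of the $z^\pm$ with $z$ on the line $x=j$, and
  that the chosen lozenges are the pairs $\{z^+,(z+(0,1))^-\}$.

  Take a square of lattice points containing the labels of all triangles of $R$.
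  Let ${\bf u}$ be the set of its points with $z^-\notin R$, and ${\bf v}$ the set
  of those with $z^+\notin R$. Given a family from ${\bf u}$ to ${\bf v}$, replace
  each step $z\to y$ by the lozenge $\{z^+,y^-\}$, and each unvisited point $z$ of
  the square by $\{z^+,z^-\}$. This is a bijection onto the tilings of $R$, and it
  turns $\sigma_j$ into $\ell_j$.

  A flip moves one corner of a path across a unit square. The old and the new
  corner both lie outside ${\bf u}\cup{\bf v}$, so the type does not change. Hence
  there is only one type, and Theorem~\ref{thm:paths} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domino}]
  Choose $M$ such that all cells of $R$ have coordinates in $(-M,M)$. For a tiling
  $T$, consider the dominoes of level $j$. Let $s_j$ record the cells of $D_j$
  that they cover, and $t_j$ the cells of $D_{j+1}$ that they cover. Both are
  words of length $2M+1$. Their positions are indexed by the first coordinate of
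  the cell if $j$ is even and by the second coordinate if $j$ is odd, in either
  case decreasing from $M$ to $-M$.

  Along a domino of level $j$, the indexing coordinate increases by $1$ if the
  domino is counted by $n_j(T)$, and is unchanged otherwise. So $t_j$ occurs in
  $\mathsf{E}(x_j)[s_j]$, with coefficient $x_j^{n_j(T)}$. Since disjoint dominoes
  preserve the order of the ones, the pair $(s_j,t_j)$ determines the dominoes of
  level $j$.

  Each cell of $R\cap D_{j+1}$ is recorded in exactly one of $t_j$ and $s_{j+1}$,
  and no other cell is recorded in either. These two words are indexed by
  different coordinates, whose sum is constant on $D_{j+1}$. Hence they list the
  cells in opposite orders. If $D_{j+1}$ has $r$ runs, it follows that
  \begin{equation}\label{eq:runs}
  \begin{split}
    t_j&=0^{e_0}\,w_1\,0^{e_1}\,w_2\cdots w_r\,0^{e_r},\\
    s_{j+1}&=0^{e_r'}\,w_r^\dagger\cdots w_2^\dagger\,0^{e_1'}\,w_1^\dagger\,0^{e_0'}.
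  \end{split}
  \end{equation}
  Here $w_i$ is the factor occupying the positions of the $i$-th run, and the
  exponents and the lengths of the $w_i$ depend only on $R$ and $j$. The flux
  through the $i$-th run is the number of zeros in $w_i$.

  Conversely, take a sequence of words in which $s_{-2M}$ consists of zeros, each
  $t_j$ occurs in $\mathsf{E}(x_j)[s_j]$, and \eqref{eq:runs} holds, for
  $-2M\leq j<2M$. It defines a set of dominoes that covers every cell of $R$ once
  and covers no other cell. So these sequences are in bijection with the tilings.

  Once the flux is given, the passage from $t_j$ to $s_{j+1}$ is a composition of
  operations in Theorem~\ref{thm:words}. We cut $t_j$ into the pieces shown in
  \eqref{eq:runs}, prescribing the number of ones in each. We delete the blocks
  $0^{e_i}$, replace each $w_i$ by $w_i^\dagger$, reverse the order of the pieces,
  insert the blocks $0^{e_i'}$, and join. Alternating this with
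  $\mathsf{E}(x_j)$, we end with $\sum_T\prod_jx_j^{n_j(T)}$ times the zero word
  $s_{2M}$. The first claim now follows from Theorem~\ref{thm:words}.

  For the second claim, a $2\times2$ square consists of one cell of some $D_j$,
  two consecutive cells of $D_{j+1}$, and one cell of $D_{j+2}$. In both of its
  tilings the first cell, exactly one of the two middle cells, and no other cell
  is paired with a cell of the next diagonal. The two middle cells lie in the same
  run, so a flip preserves the flux. Thurston's theorem finishes the proof.
\end{proof}

For example, the five tilings of the rectangle with cells
$\{0,1,2,3\}\times\{0,1\}$ give
$$
x_1x_3+(x_0x_3+x_1x_2+x_2x_3)+x_0x_2,
$$
where the terms are grouped according to whether there are $0$, $2$ or $4$
horizontal dominoes.

\begin{proof}[Proof of Corollary~\ref{cor:horizontal}]
  The number $m_j$ of dominoes of level $j$ is the sum of the fluxes through the
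  runs of $D_j$, so it does not depend on the tiling. Neither does
  $d=\sum_jn_j(T)$, since the polynomial in Theorem~\ref{thm:domino} is
  homogeneous. The number of horizontal dominoes in $T$ is
  $$
  \sum_{j\text{ even}}n_j(T)+\sum_{j\text{ odd}}\bigl(m_j-n_j(T)\bigr)
  =2\sum_{j\text{ even}}n_j(T)-d+\sum_{j\text{ odd}}m_j .
  $$
  Now apply Lemma~\ref{lem:special}, with $J$ the set of even integers and all
  $c_j=1$.
\end{proof}

The same proof shows that the conclusion of Corollary~\ref{cor:horizontal} holds
within each flux class of a region with holes. It also holds if we count only the
tilings with prescribed numbers of horizontal dominoes on any chosen set of
levels.

Theorem~\ref{thm:domino} also tells us which vectors $(n_j(T))_j$ occur, and
roughly how often. Let $R$ be simply connected and tileable, and let $I$ be the
set of levels at which $R$ contains a domino. Write
$F=\sum c_\alpha x^\alpha$ for the polynomial of Theorem~\ref{thm:domino} and $d$
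for its degree. For $J\subseteq I$, put $\theta(J)=\max_T\sum_{j\in J}n_j(T)$.

\begin{cor}\label{cor:support}
  Let $\alpha\in\ZZ_{\geq0}^I$ have sum $d$.
  \begin{itemize}
  \item[(i)] There is a tiling with $n_j(T)=\alpha_j$ for all $j\in I$ if and only
    if $\sum_{j\in J}\alpha_j\leq\theta(J)$ for all $J\subseteq I$. This can be
    decided in time polynomial in the area of $R$.
  \item[(ii)] With $\operatorname{Cap}_\alpha=\inf_{x>0}F(x)/x^\alpha$, the number
    $c_\alpha$ of such tilings satisfies
    $$
    \operatorname{Cap}_\alpha\prod_{j\in I}\frac{1}{e(\alpha_j+1)}
    \leq c_\alpha\leq\operatorname{Cap}_\alpha .
    $$
  \end{itemize}
\end{cor}
\begin{proof}
  (i) The support of $F$ is M-convex. Hence $\theta$ is submodular, and the
  support is the set of all integer points of its base polytope
  \cite[Chapter~4]{Murota}. Each value $\theta(J)$ is the maximum weight of a
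  perfect matching in a bipartite graph. So the submodular function
  $\theta(J)-\sum_{j\in J}\alpha_j$ can be evaluated, and therefore minimized
  \cite{GLS}, in polynomial time.

  (ii) The upper bound is trivial. For any denormalized Lorentzian polynomial,
  \cite[Theorem~5.10]{BLP} gives
  $c_\alpha\geq\operatorname{Cap}_\alpha\prod_j\alpha_j^{\alpha_j}/(\alpha_j+1)^{\alpha_j+1}$,
  and each factor is at least $1/(e(\alpha_j+1))$.
\end{proof}

\section{Open problems}
Log-concavity does not by itself bound the width of a distribution. For
rectangles, the reality of the zeros implies that the number of horizontal
dominoes in a uniformly random tiling has variance at most a constant times the
area. We do not know whether this holds for all simply connected regions.

The tilings of a simply connected region form a distributive lattice under the
order of their height functions. Does Theorem~\ref{thm:domino} remain true for
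every interval of this lattice? Our cutting operation imposes an exact number of
ones on each piece, whereas an interval is defined by inequalities.

We have no combinatorial proof of \eqref{eq:lc}, such as an injection on pairs of
tilings. Note also that the $q$-Sali\'e coefficient $G_{m,k}(q)$ of \cite{GRZ} is
a sum of $2^k$ specializations of a path enumerator. Theorem~\ref{thm:paths}
applies to each summand but not to the sum, and we have not treated these
polynomials here.

\section{Epilogue}
The paths counted by $P_{m,k}(q)$ start and end on different vertical lines. The
number of paths therefore changes during the sweep, and a single Grassmannian
does not hold all the states. This is what calls for Lemma~\ref{lem:cut}. Cutting
a word and joining it again, summed over all possible numbers of ones in the two
pieces, is the identity. Geometrically, this sum breaks the diagonal of a
Grassmannian into irreducible pieces, and fixing a type or a flux selects one
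piece at every cut. Since the argument never uses where the cuts are made, it
works for every region.

\begin{thebibliography}{99}

\bibitem{BCC} J. Bouttier, G. Chapuy and S. Corteel, \emph{From Aztec diamonds to
pyramids: steep tilings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5921--5959.

\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of
Math. (2) \textbf{192} (2020), 821--891.

\bibitem{BLP} P. Br\"and\'en, J. Leake and I. Pak, \emph{Lower bounds for
contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253}
(2023), 43--90; numbering as in arXiv:2008.05907.

\bibitem{EKLP} N. Elkies, G. Kuperberg, M. Larsen and J. Propp,
\emph{Alternating-sign matrices and domino tilings}, J. Algebraic Combin.
\textbf{1} (1992), 111--132 and 219--234.

\bibitem{Fulton} W. Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\bibitem{GV} I. M. Gessel and X. G. Viennot, \emph{Determinants, paths, and plane
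partitions}, preprint, 1989.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{The ellipsoid
method and its consequences in combinatorial optimization}, Combinatorica
\textbf{1} (1981), 169--197.

\bibitem{GHMSW} L. Grund, J. Huh, M. Micha{\l}ek, H. S\"uss and B. Wang,
\emph{Linear operators preserving volume polynomials}, arXiv:2506.22415.

\bibitem{GRZ} V. J. W. Guo, M. Rubey and J. Zeng, \emph{Combinatorial
interpretations of the $q$-Faulhaber and $q$-Sali\'e coefficients},
arXiv:math/0506274.

\bibitem{HHMWW} D. Huang, J. Huh, M. Micha{\l}ek, B. Wang and S. Wang,
\emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem{HMMS} J. Huh, J. P. Matherne, K. M\'esz\'aros and A. St.~Dizier,
\emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math.
Soc. \textbf{375} (2022), 4411--4427.

\bibitem{Kasteleyn} P. W. Kasteleyn, \emph{The statistics of dimers on a lattice
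I}, Physica \textbf{27} (1961), 1209--1225.

\bibitem{Kleiman} S. L. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Murota} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{ND} K.-H. Nguyen-Dang, \emph{Richardson volume models for skew Schur and
skew Schur $P/Q$-functions}, with an appendix by Z. Wang, arXiv:2608.10516.

\bibitem{NDW} K.-H. Nguyen-Dang and Z. Wang, \emph{Chern flow and Chern moment
algebras}, arXiv:2609.02850.

\bibitem{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur
process with application to local geometry of a random 3-dimensional Young
diagram}, J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

\bibitem{STsurvey} N. C. Saldanha and C. Tomei, \emph{An overview of domino and
lozenge tilings}, arXiv:math/9801111.

\bibitem{ST} N. C. Saldanha and C. Tomei, \emph{Two results on tilings of
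quadriculated annuli}, arXiv:math/0102027.

\bibitem{Thurston} W. P. Thurston, \emph{Conway's tiling groups}, Amer. Math.
Monthly \textbf{97} (1990), 757--773.

\bibitem{Wachs} M. L. Wachs, \emph{Flagged Schur functions, Schubert polynomials,
and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985),
276--289.

\bibitem{Zhang} P. B. Zhang, \emph{Normalized skew Schur polynomials are
Lorentzian}, arXiv:2608.12266.

\end{thebibliography}

\end{document}
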